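\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\ddbar}{\partial\bar\partial}

\begin{document}

\title[K\"ahler-Ricci flow and holomorphic sectional curvature]{Shorter proofs of longtime existence and convergence of the K\"ahler-Ricci flow under an upper bound on holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give shorter proofs of two theorems of Huang, Lee, Tam and Tong on the K\"ahler-Ricci flow with possibly unbounded curvature. Convergence to the K\"ahler-Einstein metric is deduced from the monotonicity of the volume form, without a potential function. Longtime existence is proved without computing how curvature and torsion change under a conformal deformation. This also removes their assumptions on the derivative of the initial metric and on the size of the torsion.
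\end{abstract}

\maketitle

\section{Introduction}

This note concerns K\"ahler-Einstein metrics on noncompact manifolds whose holomorphic sectional curvature has no lower bound. A compact K\"ahler manifold of negative holomorphic sectional curvature carries a K\"ahler-Einstein metric of negative scalar curvature. This is due to Wu and Yau \cite{WY1} in the projective case and to Tosatti and Yang \cite{TY} in general. Nomura \cite{No} gave a proof by the K\"ahler-Ricci flow.

On complete noncompact manifolds, Wu and Yau \cite{WY2} reached the same conclusion under negative pinching, and Tong \cite{To} reproved it by the flow. Huang, Lee, Tam and Tong \cite{HLTT} replaced the lower curvature bound by the existence of a good exhaustion function. They did so through a convergence theorem and an existence theorem. We reprove both.

Let $M^n$ be a connected noncompact complex manifold. Let $h$ be a complete Hermitian metric on $M$, with Chern connection $\hat\nabla$, torsion $\hat T$ and curvature $\hat R$. At each point, $H_h$ is the largest holomorphic sectional curvature, and $|\hat\nabla_{\bar\p}\hat T|_h$ is the largest value of $|\hat\nabla_{\bar j}\hat T_{ip\bar l}|$ in unitary frames. The curvature hypothesis is
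\begin{equation}\label{H}
H_h+\frac{2n}{n+1}|\hat\nabla_{\bar\p}\hat T|_h\le -k .
\end{equation}

\begin{thm}\label{conv}
Assume \eqref{H} with $k>0$. Then every complete solution of the normalized K\"ahler-Ricci flow on $M\times[0,\infty)$ converges in $C^\infty$, uniformly on compact sets, to the unique complete K\"ahler metric with $\Ric(g_\infty)=-g_\infty$. Moreover, $M$ has no complete Ricci flat K\"ahler metric.
\end{thm}

This is \cite[Theorem 1.1]{HLTT}. Completeness and the restriction to compact sets are implicit in the statement there and appear in its proof. The flat metric on the unit disc shows that completeness is needed.

Longtime solutions are supplied by the second theorem.

\begin{thm}\label{exist}
Assume \eqref{H} with $k\ge0$, and that $M$ has a smooth exhaustion function $\rho\ge1$ with
\begin{equation}\label{rho}
\rho^{-1}\left(|\p\rho|_h+|\ddbar\rho|_h\right)\to0\quad\text{as }\rho\to\infty .
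\end{equation}
Let $g_0$ be a K\"ahler metric with $\alpha^{-1}g_0\le h\le\alpha g_0$, where $\alpha>1$. Then the K\"ahler-Ricci flow has a complete solution on $M\times[0,\infty)$ with $g(0)=g_0$ and $g(t)\ge(2n\alpha)^{-1}h$.
\end{thm}

This contains \cite[Theorem 1.2]{HLTT}, which also assumes $|\hat T|_h\le\alpha$ and $|\hat\nabla g_0|_h=o(\rho)$. When $h$ has bounded curvature, Chau and Lee \cite{CL} had already constructed flows with no derivative bound on $g_0$.

For Theorem \ref{conv} we keep three inputs of \cite{HLTT}: the Schwarz lemma with Royden's averaging \cite{Y,Ro}, B.-L. Chen's localized maximum principle \cite{Ch}, and local derivative estimates. Their analysis of the Monge-Amp\`ere potential is replaced by one observation about the unnormalized flow. The volume form of $g(t)/t$ decreases, so $\p_tg=-\Ric(g)$ converges, and hence so does its time average.

For Theorem \ref{exist}, the proof in \cite{HLTT} follows Lee and Tam \cite{LT}: a large domain is made complete by a conformal factor, and the Chern-Ricci flow is run on it. Much of the work goes into showing that the resulting error terms are small. We use a completion only for a short time, and then it is enough that smooth tensors are bounded on compact sets. We add a multiple of $h$ to $g_0$ instead of multiplying $g_0$, so this time does not depend on derivatives of $g_0$. (Related approximations occur in \cite{HLT,Le}.) The flow is then prolonged by comparing it with itself. A flow from $g_0$ gives barriers for a flow from $(1-\delta)g_0$, and rescaling the latter gains a fixed factor in time. Trading a little of the domain for such a factor is the scheme of Hochard \cite{Ho} and Simon and Topping \cite{ST}. The gluing by a regularized maximum goes back to Richberg \cite{Ri}.

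Section \ref{s-short} recalls two standard results, and Section \ref{s-est} contains the a priori estimates. Theorem \ref{exist} is proved in Section \ref{s-exist}. Theorem \ref{conv} is proved in Section \ref{s-KE}, which does not use Section \ref{s-exist}.

\section{Short time existence and local estimates}\label{s-short}

We identify Hermitian forms with real $(1,1)$-forms and write $\ddbar v=(v_{i\bar j})$. For a Hermitian metric $g$, the Chern connection, torsion and curvature are
\[
\Gamma_{ip}^q=g^{q\bar l}\p_ig_{p\bar l},\qquad T_{ip\bar l}=\p_ig_{p\bar l}-\p_pg_{i\bar l},\qquad R_{i\bar jp\bar l}=-g_{q\bar l}\,\p_{\bar j}\Gamma_{ip}^q .
\]
It follows at once that
\begin{equation}\label{bianchi}
R_{i\bar jp\bar l}-R_{p\bar ji\bar l}=-\nabla_{\bar j}T_{ip\bar l}.
\end{equation}
The Chern-Ricci flow is
\begin{equation}\label{flow}
\p_tg=-\Ric(g)=\ddbar\log\det g .
\end{equation}
It changes $g$ by closed forms, so $T_{ip\bar l}$ is independent of $t$. On an open set where $g(0)$ is K\"ahler, it is the K\"ahler-Ricci flow. With $\Delta=g^{i\bar j}\p_i\p_{\bar j}$, $\Box=\p_t-\Delta$ and $R=\tr_g\Ric$, we have
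\begin{equation}\label{scalar}
\p_t\log\det g=-R,\qquad \Box R=|\Ric|^2\ge R^2/n .
\end{equation}

Let $B_r\subset\mathbb C^n$ be the ball of radius $r$, and let $g_e$ be the Euclidean metric. A complete Hermitian metric has \emph{bounded geometry} if every point is the centre of a chart $B_1$ in which the metric is equivalent to $g_e$ and has bounded derivatives of every order, with constants independent of the point.

\begin{lma}[{\cite[Lemma 2.1]{LT}}]\label{short}
If $\theta$ has bounded geometry, then \eqref{flow} has a solution on some interval $[0,S]$ which starts at $\theta$ and is uniformly equivalent to $\theta$.
\end{lma}

\begin{lma}[\cite{SW1,SW2}]\label{SW}
Let $g$ solve \eqref{flow} on $B_1\times[0,S]$, with $N^{-1}g_e\le g\le Ng_e$.
\begin{enumerate}
\item[(i)] Each derivative of $g$ is bounded on $B_{1/10}\times[0,S]$ in terms of $N$, an upper bound for $S$, and bounds for the derivatives of $g(0)$.
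\item[(ii)] If $g$ is K\"ahler, each derivative of $g(S)$ is bounded on $B_{1/10}$ in terms of $N$ and $S$ alone.
\end{enumerate}
\end{lma}

In \cite{SW2} the bounds on $\p g$ and on the curvature hold up to $t=0$, and the higher bounds are stated for $t>0$. Since $g(0)$ is smooth, the usual Schauder bootstrap extends them to $t=0$.

\section{A priori estimates}\label{s-est}

Put $\Lambda=\tr_gh$. At a given point we use an $h$-unitary frame $e_i$ in which $g^{i\bar j}=\mu_i\delta_{ij}$, so that $\Lambda=\sum\mu_i$.

\begin{lma}\label{schwarz}
For any Hermitian metric $h$ and any solution $g$ of \eqref{flow},
\[
\Box\Lambda\le\sum_{i,p}\mu_i\mu_p\hat R_{p\bar pi\bar i}+\Lambda^3|\hat\nabla_{\bar\p}T|_h+\Lambda^4|T|_h^2 .
\]
\end{lma}

\begin{proof}
Let $\Psi=\hat\Gamma-\Gamma$, so that $\nabla_ph_{i\bar j}=\Psi_{pi}^lh_{l\bar j}$. Differentiating once more gives the Chern-Lu formula
\[
\Delta\Lambda=\sum_{i,p}\mu_i\mu_p\Big(\mu_iR_{p\bar pi\bar i}-\hat R_{p\bar pi\bar i}+\sum_l|\Psi_{pi}^l|^2\Big).
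\]
Also $\p_t\Lambda=\sum\mu_i^2\mu_pR_{i\bar ip\bar p}$. If $g$ is K\"ahler, then $R_{i\bar ip\bar p}=R_{p\bar pi\bar i}$ and we are done.

In general, \eqref{bianchi} gives $R_{i\bar ip\bar p}-R_{p\bar pi\bar i}=D_{pi}-D_{ip}$, where
\[
D_{pi}=\operatorname{Re}\nabla_{\bar p}T_{pi\bar i}=\operatorname{Re}\Big(\hat\nabla_{\bar p}T_{pi\bar i}+\sum_l\overline{\Psi_{pi}^l}\,T_{pi\bar l}\Big).
\]
Hence
\[
\Box\Lambda=\sum_{i,p}\mu_i\mu_p\Big(\hat R_{p\bar pi\bar i}-\sum_l|\Psi_{pi}^l|^2+(\mu_i-\mu_p)D_{pi}\Big).
\]
Now use $|\mu_i-\mu_p|\le\Lambda$ and complete the square in $\Psi_{pi}^l$.
\end{proof}

\begin{lma}\label{royden}
Assume \eqref{H} with $k\ge0$, and let $\kappa=\frac{n+1}{2n}k$. Then $\sum\mu_i\mu_p\hat R_{p\bar pi\bar i}\le-\kappa\Lambda^2$. In particular, $\Box\Lambda\le-\kappa\Lambda^2$ along any K\"ahler-Ricci flow.
\end{lma}

\begin{proof}
As in \cite{Ro}, we average the inequality $\hat R(X,\bar X,X,\bar X)\le H_h|X|_h^4$. Take $X=\sum\sqrt{\mu_i}\,\zeta_ie_i$ with independent standard complex Gaussians $\zeta_i$. Since $H_h\le0$,
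\[
\sum_{i,p}\mu_i\mu_p\big(\hat R_{p\bar pi\bar i}+\hat R_{i\bar pp\bar i}\big)\le H_h\Big(\Lambda^2+\sum_i\mu_i^2\Big)\le\frac{n+1}{n}H_h\Lambda^2 .
\]
By \eqref{bianchi}, the two curvature components differ by at most $|\hat\nabla_{\bar\p}\hat T|_h$. Now apply \eqref{H}.
\end{proof}

The next lemma is a form of the argument in \cite{Ch}. The differential inequality for $Q$ is required only where $Q>0$, so it applies directly to $Q=-R/n$.

\begin{lma}\label{chen}
Let $g(t)$ be Hermitian metrics on $\Omega$ for $t\in[0,S]$, and let $Q$ be smooth with $\Box Q\le-Q^2$ where $Q>0$. Let $\phi:\Omega\times[0,S]\to[0,1]$ be continuous with compact support, and suppose that for some $\varepsilon>0$
\[
|\p\phi|_g^2\le\varepsilon,\qquad\Box\phi\le\varepsilon\qquad\text{where }\phi>0 .
\]
It suffices that, at each such point, these hold for a smooth function touching $\phi$ from below. If $a>0$ and $\phi^2Q<1/a$ at $t=0$, then $\phi^2Q<8\varepsilon+(t+a)^{-1}$.
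\end{lma}

\begin{proof}
Let $v=\phi^2Q$, and suppose that equality first occurs at some point. We may assume that $\phi$ is smooth there. At that point $\p v=0$, $\Box v\ge-(t+a)^{-2}$ and $Q\ge v>(t+a)^{-1}$. But then
\[
\Box v=\phi^2\Box Q+Q\big(2\phi\,\Box\phi+6|\p\phi|_g^2\big)\le Q(8\varepsilon-v)=-\frac{Q}{t+a}<-\frac1{(t+a)^2}. \qedhere
\]
\end{proof}

\begin{cor}\label{reg}
Let $g$ solve \eqref{flow} on $B_1\times[0,S]$, with $g\ge cg_e$ for some $c>0$. Then each derivative of $g$ is bounded on $B_{1/20}\times[0,S]$ in terms of $c$, an upper bound for $S$, and bounds for $g(0)$ and its derivatives.
\end{cor}

\begin{proof}
Lemma \ref{chen}, with $Q=-R/n$ and a fixed cutoff function, gives $R\ge-C$ on $B_{1/2}$. By \eqref{scalar}, $\det g$ is bounded above there, and so $g$ is too. Apply Lemma \ref{SW}(i).
\end{proof}

\section{Existence of the flow}\label{s-exist}

We begin with a local existence time which depends on the initial metric only through its lower bound. No curvature hypothesis is used here.

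\begin{lma}\label{local}
Let $\Omega'\Subset\Omega\subset M$ be open and let $L\ge n$. There is $\eta=\eta(\Omega',\Omega,h,L)>0$ such that every K\"ahler metric $g_0$ on $\Omega$ with $\tr_{g_0}h\le L$ is the initial value of a K\"ahler-Ricci flow on $\Omega'\times[0,\eta]$ with $\Lambda\le2L$.
\end{lma}

\begin{proof}
Fix $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ on $\Omega'$. Let $U$ be the union of the finitely many components of $\{\phi>0\}$ which meet $\overline{\Omega'}$. On $U$ put
\[
\tilde h=\phi^{-2}h,\qquad\theta=g_0+(\tilde h-h)=\phi^{-2}\big(\phi^2g_0+(1-\phi^2)h\big).
\]
Since $A\mapsto\tr A^{-1}$ is convex on positive matrices, $\tr_\theta\tilde h\le L$.

Cover $\overline U$ by finitely many coordinate balls. At $x\in U$ use the chart $z\mapsto x+c\,\phi(x)z$, where $z\in B_1$ and $c>0$ is small and fixed. In these charts $\phi/\phi(x)$ lies in $[\frac12,2]$ and has bounded derivatives of every order. Hence $\tilde h$ and $\theta$ have bounded geometry, $h$ has bounded derivatives, and $-\log\phi$ is an exhaustion function of $U$ with bounded complex Hessian.

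Let $g(t)$, $0\le t<S$, solve \eqref{flow} from $\theta$, and be maximal among solutions uniformly equivalent to $\theta$ on compact time intervals. Lemma \ref{short} gives $S>0$. Since $g_0$ is K\"ahler, the torsion $T$ of $g(t)$ is that of $\tilde h-h$, which does not involve $g_0$. Thus Lemma \ref{schwarz}, applied to $\tilde\Lambda=\tr_g\tilde h$, gives
\begin{equation}\label{crude}
\Box\tilde\Lambda\le C(1+\tilde\Lambda)^4,\qquad C=C(h,\phi).
\end{equation}
Let $y'=C(1+y)^4$ with $y(0)=L$, and define $\eta$ by $y(\eta)=2L$. On compact time intervals $\tilde\Lambda$ and $\Delta\log\phi$ are bounded. So the maximum principle, with $-\log\phi$ as a barrier at infinity, gives $\tilde\Lambda\le y\le2L$ for $t<\min(S,\eta)$.

If $S\le\eta$, then Corollary \ref{reg} in the charts above extends $g$ to $t=S$ with bounded geometry. Lemma \ref{short} then contradicts maximality. So $S>\eta$, and we restrict $g$ to $\Omega'$.
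\end{proof}

We will use the following localization several times.

\begin{lma}\label{leak}
Let $g(t)$ be Hermitian metrics on $\Omega$ for $t\in[0,S]$, with $\tr_gh\le L$. Let $\phi\in C_c^\infty(\Omega)$ satisfy $0\le\phi\le1$ and $|\p\phi|_h^2+|\ddbar\phi|_h\le E$. If $\Box w\le0$, $w(\cdot,0)\le0$ and $w\le B$ with $B>0$, then $w\le B(6LEt)^2$ on $\{\phi=1\}$.
\end{lma}

\begin{proof}
Let $q=(1-\phi)^2+6LEt$. Then $\Box q^2\ge2q\,(6LE-6|\p\phi|_g^2-2|\Delta\phi|)\ge0$, and $q\ge1$ where $\phi=0$. Hence $w\le Bq^2$.
\end{proof}

Now assume the hypotheses of Theorem \ref{exist}, and set
\[
K=2n\alpha,\qquad\delta=\frac1{4\alpha K},\qquad M_r=\{\log\rho<r\}.
\]
Let $P(r,S)$ be the statement that there is a K\"ahler-Ricci flow on $M_r\times[0,S]$ with $g(0)=g_0$ and $\Lambda\le K$.

By \eqref{rho}, there is a nonincreasing function $\varepsilon(r)\to0$ with the following property. For $r>0$ and $0<\ell\le1$, some cutoff function $\phi\in C_c^\infty(M_{r+\ell})$ equals $1$ on $M_r$ and satisfies $|\p\phi|_h^2+|\ddbar\phi|_h\le\varepsilon(r)\ell^{-2}$. Indeed, one can take a fixed function of $(\log\rho-r)/\ell$.

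\begin{lma}\label{step}
There is $c=c(n,\alpha)>0$ such that, if $0<\ell\le1$ and $\varepsilon(r)S\le c\,\ell^2$, then $P(r+5\ell,S)$ implies $P(r,S/(1-\delta))$.
\end{lma}

\begin{proof}
Write $\Omega_i=M_{r+i\ell}$, and let $\phi_i\in C_c^\infty(\Omega_{i+1})$ be the cutoff function equal to $1$ on $\Omega_i$. Let $g$ be the given flow on $\Omega_5\times[0,S]$. Since $g_0\le\alpha h\le\alpha Kg$, we have $\delta g_0\le g/4$. For a function $v$ put
\[
g_v=g-\delta g_0+\ddbar v,\qquad F(v)=\log\frac{\det g_v}{\det g}.
\]
A K\"ahler-Ricci flow which has the form $g_v$ at one time keeps this form, with $\p_tv=F(v)$. We will construct such a flow from $(1-\delta)g_0$.

The barriers are $0$ and $\psi=-(n+1)t\phi_2$. If $c$ is small, then $\ddbar\psi\ge-g/4$, so $g_\psi\ge g/2$. Also $F(\psi)\ge n\log\frac34$ on $\Omega_2$, and $F(0)<0$. Hence, for some $\sigma\in(0,1)$,
\begin{equation}\label{barriers}
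\tr_{g_\psi}h\le2K,\qquad\p_t\psi\le F(\psi)-1\ \text{ on }\Omega_2,\qquad F(0)\le-2\sigma\ \text{ on }\overline{\Omega_4}.
\end{equation}

Divide $[0,S]$ at times $t_j=j\eta$, with $\eta$ small. Constants $C$ may depend on everything fixed so far, but not on $\eta$ or $j$. We construct smooth functions $v_j$ on $\Omega_5$, starting with $v_0=0$, such that at time $t_j$
\begin{equation}\label{induct}
\psi\le v_j\le0,\qquad g_{v_j}>0,\qquad\tr_{g_{v_j}}h\le K_j:=2K+j\eta^{3/2}.
\end{equation}
Note that $K_j\le2K+S\eta^{1/2}\le3K$. Given $v_j$, Lemma \ref{local} provides a flow $g_v$ on $\Omega_4\times[t_j,t_{j+1}]$ with $v(t_j)=v_j$ and $\tr_{g_v}h\le6K$. We claim that at time $t_{j+1}$:
\begin{enumerate}
\item[(a)] $\tr_{g_v}h\le K_{j+1}$ on $\Omega_3$;
\item[(b)] $v\ge\psi+\eta/2$ on $\Omega_1$;
\item[(c)] $v\le-\sigma\eta$ on $\Omega_3$.
\end{enumerate}
In the proofs, $s=t-t_j$ and $\Box$ refers to $g_v$.

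For (a), Lemmas \ref{royden} and \ref{leak} give $\tr_{g_v}h\le K_j+C\eta^2$ on $\Omega_3$.

For (b), let $w=\psi-v+s$. By \eqref{barriers} and the concavity of $\log\det$, on $\Omega_2$ we have
\[
\Box w\le F(\psi)-F(v)-\tr_{g_v}(g_\psi-g_v)\le0 .
\]
Also $w\le0$ at $s=0$, and $w\le C$ because $g_v\ge h/(6K)$ gives $\p_tv\ge-C$. By Lemma \ref{leak}, $w\le C\eta^2$ on $\Omega_1$.

For (c), write $\phi=\phi_3$. We show that $v\le s(\phi^{-1}-1-\sigma)$ on $\{\phi>0\}$. This holds at $s=0$. It also holds where $\phi$ is small, since $\p_tv$ is bounded on the support of $\phi$. If it fails, the difference has a positive maximum. There $\ddbar v\le s\,\ddbar\phi^{-1}\le C\eta\phi^{-3}(g-\delta g_0)$, and so
\[
\phi^{-1}-1-\sigma\le F(v)\le-2\sigma+n\log(1+C\eta\phi^{-3})\le-2\sigma+C\eta^{1/3}\phi^{-1}.
\]
Since $\phi^{-1}\ge1$, this is impossible once $C\eta^{1/3}<\sigma$. The claim is proved.

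Choose a smooth convex function $f$ with $f(x)=\max(x,0)$ for $|x|\ge\sigma\eta/2$. At time $t_{j+1}$ set
\[
v_{j+1}=\psi+f(v-\psi)\quad\text{on }\Omega_3 .
\]
By (c), this function vanishes off the support of $\phi_2$, so it extends by zero to $\Omega_5$. Where $|v-\psi|\ge\sigma\eta/2$ it equals $\max(v,\psi)$, and elsewhere it lies between $\psi$ and $v+\sigma\eta$. Hence $\psi\le v_{j+1}\le0$. Moreover $0\le f'\le1$ and
\[
g_{v_{j+1}}\ge f'g_v+(1-f')g_\psi .
\]
As $\tr A^{-1}$ is convex and decreasing in $A$, (a) and \eqref{barriers} complete the proof of \eqref{induct} for $j+1$.

By (b), $v_{j+1}=v$ on $\Omega_1$. So on $\Omega_1$ the pieces join into one K\"ahler-Ricci flow $g'$ on $[0,S]$, which is smooth because the equation determines all time derivatives. It satisfies $g'(0)=(1-\delta)g_0$ and $\tr_{g'}h\le6K$. Lemmas \ref{royden} and \ref{leak}, with the cutoff function $\phi_0$, give on $\Omega_0$
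\[
\tr_{g'}h\le\frac{n\alpha}{1-\delta}+6K(36Kc)^2\le\frac{K}{1-\delta}
\]
if $c$ is small. The flow $(1-\delta)^{-1}g'((1-\delta)t)$ proves $P(r,S/(1-\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Given $S$, take any $r$ with $\varepsilon(r)S\le c$. Put
\[
\ell_j=(1-\delta)^{j/2},\qquad S_j=\ell_j^2S,\qquad r_0=r,\qquad r_{j+1}=r_j+5\ell_j .
\]
The $r_j$ are bounded and $S_j\to0$, so Lemma \ref{local} gives $P(r_j,S_j)$ for large $j$. By Lemma \ref{step}, $P(r_{j+1},S_{j+1})$ implies $P(r_j,S_j)$. Hence $P(r,S)$ holds.

Let $S$ and $r$ tend to infinity. By Corollary \ref{reg}, a subsequence of these flows converges smoothly on compact subsets of $M\times[0,\infty)$. The limit satisfies $g(t)\ge h/K$, so it is complete.
\end{proof}

\begin{rem}
If also $\rho^{-1}|\p\rho|_h|\hat\nabla g_0|_h\to0$, then Lemmas \ref{leak} and \ref{step} can be skipped. In the proof of Lemma \ref{local}, take $\theta=\phi^{-2}g_0$, with $\phi$ a fixed function of $\rho/r$. The torsion of $\theta$ is $-2\phi^{-3}\p\phi\wedge g_0$, and the curvature of $\tilde h$ is $\phi^{-2}(\hat R+2\,\ddbar\log\phi\otimes h)$. By Lemmas \ref{schwarz} and \ref{royden}, the constant in \eqref{crude} is then at most
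\[
C(n,\alpha)\sup\big(|\p\phi|_h^2+|\p\phi|_h|\hat\nabla g_0|_h+|\ddbar\phi|_h\big).
\]
This tends to $0$ as $r\to\infty$, so $\eta\to\infty$. This is a condensed form of the argument in \cite{HLTT}. The same product occurs in the proof of \cite[Lemma 4.4(iii)]{HLTT}, and we do not see how to make it small from \eqref{rho} and $|\hat\nabla g_0|_h=o(\rho)$ alone. The proof above avoids this term.
\end{rem}

\section{Existence of the K\"ahler-Einstein metric}\label{s-KE}

Theorems \ref{conv} and \ref{exist} together give the following extension of \cite{WY2}.

\begin{cor}
Suppose $h$ satisfies \eqref{H} with $k>0$, has an exhaustion function as in \eqref{rho}, and is uniformly equivalent to a K\"ahler metric. Then $M$ carries a unique complete K\"ahler metric with $\Ric(g)=-g$.
\end{cor}

It remains to prove Theorem \ref{conv}. On a complete flow, the distance function provides the cutoff functions for Lemma \ref{chen}, as in \cite{Ch,HLTT}.

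\begin{lma}\label{complete}
Let $g(t)$ be a complete K\"ahler-Ricci flow on $M\times[0,\infty)$, and let $Q$ be smooth with $\Box Q\le-Q^2$ where $Q>0$. Then $Q\le1/t$.
\end{lma}

\begin{proof}
Fix $x_0$ and $S$. The function $d(x,t)=d_{g(t)}(x,x_0)$ is continuous and proper on $M\times[0,S]$, so $\Ric$ is bounded above on $\{d\le1\}$. Perelman's estimate \cite[Lemma 8.3(a)]{Pe} says that such a bound implies $\Box d\ge-C$ on $\{d>1\}$, in the sense of upper barriers.

Take $\phi=\chi(d/r)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $r$, Lemma \ref{chen} applies with $\varepsilon=O(1/r)$ and some $a>0$. It gives $\phi^2Q<8\varepsilon+1/t$. Let $r\to\infty$.
\end{proof}

Uniqueness is a known consequence of Yau's Schwarz lemma \cite{Y}. It also follows at once from Lemma \ref{complete}.

\begin{lma}\label{unique}
There is at most one complete K\"ahler metric on $M$ with $\Ric(g)=-g$.
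\end{lma}

\begin{proof}
Let $g_1,g_2$ be two such metrics, and let $w=\frac1n\log(\det g_2/\det g_1)$. Then $n\,\ddbar w=g_2-g_1$, so $\Delta_{g_1}w\ge e^w-1$. Along the flow $(1+t)g_1$, the function $Q=e^w/(1+t)$ therefore satisfies $\Box Q\le-Q^2$. Hence $e^w\le(1+t)/t$ for all $t>0$, and $w\le0$. By symmetry $w=0$, so $g_1=g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $\tilde g(s)$ be a complete solution of $\p_s\tilde g=-\Ric(\tilde g)-\tilde g$. Then $g(t)=(1+t)\tilde g(\log(1+t))$ solves \eqref{flow}, and it suffices to prove that $g(t)/t$ converges. By Lemma \ref{royden} and \eqref{scalar}, Lemma \ref{complete} applies to $Q=\kappa\Lambda$ and to $Q=-R/n$. Thus
\begin{equation}\label{two}
g(t)/t\ge\kappa h,\qquad R\ge-n/t .
\end{equation}
Consequently the function
\[
u(t)=\log\frac{\det(g(t)/t)}{\det h}
\]
is bounded below and satisfies $\p_tu=-R-n/t\le0$. So it decreases to a limit $u_\infty$.

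For $t\ge1$, the bounds $u(t)\le u(1)$ and \eqref{two} make $g(t)/t$ uniformly equivalent to $h$ on each compact set. Apply Lemma \ref{SW}(ii) to the flows $\lambda^{-1}g(\lambda t)$, with $1\le t\le2$ and $\lambda\ge1$. It shows that $g(t)/t$ is bounded in $C^\infty_{\rm loc}$ for $t\ge2$. Hence $u(t)\to u_\infty$ in $C^\infty_{\rm loc}$, and
\[
\p_tg=-\Ric(g)=-\Ric(h)+\ddbar u\ \longrightarrow\ g_\infty:=-\Ric(h)+\ddbar u_\infty .
\]
Averaging in time, we get
\[
\frac{g(t)}t=\frac{g(0)}t+\frac1t\int_0^t\p_\tau g\,d\tau\ \longrightarrow\ g_\infty\quad\text{in }C^\infty_{\rm loc}.
\]
By \eqref{two}, $g_\infty\ge\kappa h$, so $g_\infty$ is a complete K\"ahler metric. Moreover $\Ric(g_\infty)=\lim\Ric(g(t))=-g_\infty$, and Lemma \ref{unique} gives uniqueness.

Finally, a complete Ricci flat K\"ahler metric would be a constant solution of \eqref{flow}. This contradicts \eqref{two} for large $t$.
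\end{proof}

\end{document}
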